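\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\et}{{\text{\rm \'{e}t}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Nrd}{\operatorname{Nrd}}
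\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Period and index on singular schemes]
{The period-index problem for singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I bound the index of a Brauer class on an arbitrary finite-dimensional
noetherian scheme in terms of the period, the dimension, and the indices over
the residue fields. For a class of period $n$ in dimension $d$ that vanishes on
all residue fields, the index divides $n^{d-1}$ as soon as $n$ is prime to $d!$,
and this exponent is optimal. Combined with a theorem of Matzri, the bound shows
that the index is bounded by a function of $n$ and $d$ alone on all schemes of
finite type over algebraically closed or finite fields. I also extend de Jong's
equality of period and index to reduced surfaces with arbitrary singularities.
\end{abstract}

\maketitle

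\section*{Introduction}

The period-index problem asks for a bound on the index of a Brauer class in
terms of its period and the dimension of the underlying scheme.
Here the \emph{period} is the order of the class, and the \emph{index} is the
greatest common divisor of the degrees of the Azumaya algebras representing it.
Most work concerns function fields in $d$ variables over an algebraically closed
field, where Colliot-Th\'el\`ene \cite{CT} drew attention to the
relation $\ind\mid\per^{d-1}$. De Jong \cite{deJong 2004} proved it for $d=2$.
For arbitrary $d$, Matzri \cite{Matzri} obtained a much larger bound that
depends only on $d$ and the period.

On a regular quasiprojective scheme the index can be read off at the generic
point (see \cite{AW 6}), so these results apply to smooth varieties.
For singular schemes this breaks down: Ojanguren
\cite{Ojanguren} found nontrivial classes that are trivial Zariski locally.
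Antieau and Williams took up the problem on general schemes.
They showed that period and index have the same prime divisors \cite{AW primes}.
In \cite{Antieau}, \cite{AW twisted}, \cite{AW conjecture} one finds upper
bounds for the \'etale and topological variants of the index, but these
variants are merely divisors of the true index.
As far as I know, no bound for the index itself in terms of period and dimension
was available on singular varieties, even for Zariski locally trivial classes.

The purpose of this paper is to supply such bounds.
Let $\alpha$ be a class of period $n$ on a noetherian scheme of dimension
$d\geq 1$, and let $e_i$ be the least common multiple of its indices over
the residue fields in codimension $i$. I prove that
$$
\ind(\alpha)\ \text{ divides }\ e_0e_1\cdots e_d\cdot n_d^{\,d-1},
\qquad\text{where}\quad
n_d=n\prod_{p\mid n}p^{\lfloor (d-1)/(p-1)\rfloor}.
$$
There is no assumption on the singularities, the characteristic, or the
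\'etale cohomological dimension. Note that $n_d=n$ if $n$ is prime to $d!$.
For such periods, classes vanishing on all residue fields therefore satisfy
$\ind\mid\per^{d-1}$. Examples show that equality occurs for
all $d\geq 2$ and all periods.

Feeding in Matzri's theorem, we get a bound for the index that depends only on
$n$ and $d$, and holds on every scheme of finite type over an algebraically
closed or finite field. For reduced surfaces over algebraically closed fields
the result is exact: period and index coincide.
I do not improve the known bounds for fields. Rather, the existence of a
period-index exponent for all singular varieties of a given dimension is reduced
to the case of function fields.

The proof is obstruction theory in twisted $K$-theory.
The idea of mapping the suspension spectrum of a $\mu_n$-gerbe to twisted
$K$-theory comes from Antieau \cite{Antieau} and Antieau and Williams
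\cite{AW twisted}. They use the \'etale and the classical topology,
where the relevant homotopy sheaves are torsion,
but where sections need not come from algebraic vector bundles.
I use the Nisnevich topology. There $K$-theory satisfies descent, but the
homotopy sheaves are no longer torsion, and the gerbe need not have local
sections. The first difficulty is overcome by filtering with powers of the
augmentation ideal, and the second by transfers and noetherian induction.

Section 1 translates the problem into $K$-theory, and Section 2 contains an
estimate on suspension spectra. The main theorem is stated and proved in
Section 3. I apply it to algebraic schemes in Section 4, and treat surfaces in
Section 5. The examples occupy Section 6.

\section{Index and twisted $K$-theory}
\label{setup}

Throughout, $X$ is a noetherian scheme of dimension at most $d$, where $d\geq 1$,
and $\alpha\in H^2_\et(X,\GG_m)$ is a class of finite order $n=\per(\alpha)$.
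Fix a $\GG_m$-gerbe $\shX\ra X$ with class $\alpha$.
A \emph{twisted} sheaf or complex is one on $\shX$ of weight one;
see \cite{Lieblich} for this formalism.
Since $n\alpha=0$, we may also fix an invertible sheaf $N$ on $\shX$ of weight $n$.

The integers that occur as the constant rank of a twisted perfect complex
form a subgroup of $\ZZ$. I define $\ind(\alpha)\geq 0$ as its generator.
The determinant of a complex of rank $r$ is invertible of weight $r$,
so $n$ divides $\ind(\alpha)$. This definition does not presuppose the existence
of Azumaya algebras. In the presence of an ample sheaf it gives the usual notion,
by a well-known argument (compare \cite{deJong Gabber} and \cite{AW 6}):

\begin{proposition}
\label{degrees}
If $X$ carries an ample invertible sheaf, then $\ind(\alpha)$ is the greatest
common divisor of the degrees of the Azumaya algebras of constant degree with
class $\alpha$. If $X$ is quasiprojective over an infinite field, then every
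multiple $r\geq d$ of $\ind(\alpha)$ is the degree of such an algebra.
\end{proposition}

\proof
Up to passing to opposite algebras, the Azumaya algebras of degree $r$ with class
$\alpha$ are the endomorphism algebras of twisted vector bundles of rank $r$.
By Gabber's Theorem \cite{deJong Gabber}, there is a twisted vector bundle $G$ of
positive rank. Each twisted coherent sheaf is then a quotient of some
$G(-m)^{\oplus a}$. Hence a twisted perfect complex of rank $r$ is
quasi-isomorphic to a bounded complex of twisted vector bundles.
Let $E$ and $F$ be the sums of the even and of the odd terms.
Adding the same bundle to both, we may assume that their ranks are constant and
positive. These ranks differ by $r$, which gives the first assertion.

For the second, choose $m$ so that the untwisted bundle $\shHom(E,F(m))$ is
generated by a finite-dimensional space of sections.
In each geometric fiber, the nonsurjective maps have codimension $r+1>d$.
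So a general section is a surjection $E\ra F(m)$, and its kernel is a twisted
vector bundle of rank $r$.
\qed

\medskip
We shall work with sheaves of spaces and of spectra on the small Nisnevich site
of $X$, in the $\infty$-categorical sense.
The sphere spectrum is $\Sph$, the smash product is $\otimes$, and
$\Sph[Y]=\Sigma^\infty_+Y$ for a sheaf of spaces $Y$.
A sheaf of spectra $F$ is \emph{$m$-connective} if the homotopy sheaves $\pi_iF$
vanish for $i<m$. Connectivities add under smash products.
I need three standard properties of the Nisnevich topology:
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item
The Nisnevich $\infty$-topos of $X$ has homotopy dimension at most $d$
(\cite{Clausen; Mathew}, Section 3). In particular it is hypercomplete, and
$\pi_{-1}\Gamma(X,F)=0$ for every $d$-connective $F$.
\item
If $V\ra U$ is an \'etale morphism in the site that is an isomorphism over a
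closed subscheme $Z\subset U$, then the map $\Gamma_Z(U,F)\ra\Gamma_Z(V,F)$ on
sections with supports is an equivalence. This is the sheaf condition.
\item
Direct images under finite morphisms commute with truncations.
Indeed, a finite algebra over a henselian local ring is a product of henselian
local rings, so the stalks of a direct image are finite products of stalks.
\end{enumerate}

For an \'etale $X$-scheme $U$ of finite type, let $K(U,\alpha)$ be the
nonconnective $K$-theory spectrum of the category of twisted perfect complexes
over $U$. \emph{The presheaf $U\mapsto K(U,\alpha)$ is a Nisnevich sheaf}, with
stalks $K(\O^h_{U,u},\alpha)$. For $\alpha=0$ this is due to Thomason and Trobaugh
\cite{Thomason; Trobaugh}. In general, twisted perfect complexes are the perfect
modules over a derived Azumaya algebra on $X$ by To\"en \cite{Toen}, so the
descent theorem for localizing invariants applies (\cite{CMNN}, Appendix A).
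Using truncations of sheaves, we set
$$
\shK=\tau_{\geq 0}K(-,\alpha)\qquad\text{and}\qquad \shE=\tau_{\leq d-1}\shK.
$$
The rank of complexes defines a homomorphism $\pi_0\shE\ra\ZZ$.

\begin{proposition}
\label{section}
If $\pi_0\Gamma(X,\shE)$ contains an element of constant rank $r$,
then $\ind(\alpha)$ divides $r$.
\end{proposition}

\proof
The fiber of $\shK\ra\shE$ is $d$-connective, so by (i) the element lifts to
$\pi_0\Gamma(X,\shK)$. This group maps to $K_0(X,\alpha)$, and every element of
the latter is the class of a twisted perfect complex.
\qed

\section{Suspension spectra of torsion Picard stacks}

In this section the number
$$
n_d=n\prod_{p\mid n}p^{\lfloor (d-1)/(p-1)\rfloor}
$$
makes its appearance. It divides $n^d$, and equals $n$ if all prime divisors of
$n$ exceed $d$. We begin with a computation familiar from the $K$-theory of lens
spaces.

\begin{lemma}
\label{lens}
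We have $n_dt=0$ in the ring $\ZZ[t]/((1+t)^n-1,\,t^{d+1})$.
\end{lemma}

\proof
It suffices to check this after localizing at a prime $p$.
If $p\nmid n$, then $(1+t)^n-1$ is a unit multiple of $t$, so $t=0$.
Otherwise put $s=v_p(n)$ and $w(m)=\lfloor(d-m)/(p-1)\rfloor$.
We show $p^{s+w(m)}t^m=0$ for $1\leq m\leq d$ by descending induction.
The first relation gives
$$
np^{w(m)}t^m=-\sum_{i\geq 2}\binom{n}{i}p^{w(m)}t^{m+i-1}.
$$
Consider a term with $m+i-1\leq d$, and let $v=v_p(i)$.
The binomial coefficient has valuation at least $s-v$.
Moreover $i-1\geq p^v-1\geq v(p-1)$, whence $w(m+i-1)\leq w(m)-v$.
So the term vanishes by the induction hypothesis.
The case $m=1$ is the assertion.
\qed

\medskip
Let $\shP$ be the Picard stack on the Nisnevich site whose objects are the pairs
$(L,\lambda)$, where $L$ is an invertible sheaf and
$\lambda:L^{\otimes n}\ra\O$ is an isomorphism.
It is the infinite loop object attached to the complex
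$P=(\GG_m\stackrel{n}{\ra}\GG_m)$, placed in homological degrees $1$ and $0$.
Its classifying object $B=B\shP$ is attached to $P[1]$; this is a pointed connected
sheaf of spaces. Hence
$$
Q=\Sigma^{-1}\Sigma^\infty B
$$
is a $0$-connective sheaf of spectra.

\begin{proposition}
\label{polynomial}
Multiplication by $n_d$ on $Q$ factors through a $d$-connective sheaf.
\end{proposition}

\proof
Let $\Delta$ be the diagonal and $\mu$ the addition of $B$.
The homotopy classes of endomorphisms of $\Sph[B]$ form a ring under the
convolution $f*g=\mu\circ(f\otimes g)\circ\Delta$.
Write $[a]$ for the endomorphism induced by multiplication with $a\in\ZZ$ on $P[1]$.
Then $[a]*[b]=[a+b]$, and $[0]$ is the unit element.
Multiplication by $n$ on $P$ is homotopic to zero, so $[n]=[0]$.
Thus $t\mapsto[1]-[0]$ defines a homomorphism from $\ZZ[t]/((1+t)^n-1)$
to the convolution ring.

The element $\tau=[1]-[0]$ is the projector onto the second summand in
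$\Sph[B]=\Sph\oplus\Sigma^\infty B$. By Lemma \ref{lens}, we have
$n_d\tau=g*\tau*\cdots*\tau$ for some $g$, with $d+1$ factors $\tau$.
By the definition of convolution, this map factors through
$\Sph[B]\otimes(\Sigma^\infty B)^{\otimes(d+1)}$, which is $(d+1)$-connective.
The same then holds for multiplication by $n_d$ on the summand $\Sigma^\infty B$.
Now desuspend.
\qed

\section{From residue fields to schemes}

For $0\leq i\leq d$, let $e_i$ be the least common multiple of the indices of the
classes $\alpha|_{\kappa(x)}$, taken over all $x\in X$ with $\dim\O_{X,x}=i$.
If there are no such points, then $e_i=1$.
These numbers are finite, because $\alpha$ vanishes on an \'etale covering of
finite type, whose residue degrees are bounded. Here is the main result:

\begin{theorem}
\label{main}
Let $X$ be a noetherian scheme of dimension at most $d$, where $d\geq 1$, and let
$\alpha\in H^2_\et(X,\GG_m)$ be a class of period $n$.
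Then $\ind(\alpha)$ divides $e_0e_1\cdots e_d\cdot n_d^{\,d-1}$.
\end{theorem}

The following special case covers all torsion classes that are locally trivial
in the Zariski or Nisnevich topology.

\begin{corollary}
\label{locally trivial}
Suppose that $\alpha$ vanishes on all residue fields of $X$.
Then $\ind(\alpha)$ divides $n_d^{\,d-1}$. If moreover $n$ is prime to $d!$,
then $\ind(\alpha)$ divides $n^{d-1}$.
\end{corollary}

The proof of the theorem has two steps. We first construct a section of $\shE$ on
the part of the site where $\alpha$ is locally trivial, and then extend a
multiple of it.

Let $\shG$ be the Nisnevich stack of pairs $(L,\lambda)$, where $L$ is a twisted
invertible sheaf and $\lambda:L^{\otimes n}\ra N$ is an isomorphism.
The Picard stack $\shP$ acts on $\shG$ by tensor product, and
$\shP\times\shG\ra\shG\times\shG$ is an equivalence.
Hence the homotopy quotient $\shG/\shP$ is the image $\shF$ of $\shG$ in the final
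sheaf. If $\alpha|_U=0$, then $\shG$ has objects Zariski locally on $U$, so
$\shF|_U$ is the final sheaf and $\Sph[\shF]|_U=\Sph$.

\begin{proposition}
\label{split locus}
There is a map $\sigma:\Sph[\shF]\ra\shE$ whose restriction to each $U$ with
$\alpha|_U=0$ is a section of constant rank $n_d^{\,d-1}$.
\end{proposition}

\proof
Consider the sheaf of connective commutative ring spectra $R=\Sph[\shP]$,
and let $I$ be the fiber of the augmentation $R\ra\Sph$.
This $R$-module is $0$-connective, and $\pi_0I$ is generated by the differences
$[L,\lambda]-[\O,1]$.
Tensor product defines an action of $\shP$ on the categories of twisted perfect
complexes. By functoriality $K(-,\alpha)$ becomes an $R$-module, and so do its
truncations. Since invertible sheaves are locally trivial,
\emph{the ideal $\pi_0I$ annihilates all homotopy sheaves of $\shK$}.

Objects of a stable category define points in its $K$-theory space, naturally in
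the category. Applied to twisted invertible sheaves, this yields an $R$-linear map
$\varphi_0:\Sph[\shG]\ra\shK$. Define $R$-modules
$$
M_0=\Sph[\shG],\qquad M_{j+1}=I\otimes_RM_j.
$$
The map $I\ra R$ induces maps $M_{j+1}\ra M_j$, and we write
$\varphi_j:M_j\ra\shK$ for their composite with $\varphi_0$.

I claim that $\varphi_j$ factors $R$-linearly through $\tau_{\geq j}\shK$.
This is clear for $j=0$. If it holds for $j$, then $\varphi_{j+1}$ factors through
the multiplication
$$
I\otimes_R\tau_{\geq j}\shK\lra\tau_{\geq j}\shK.
$$
The source is $j$-connective, and the induced map on $\pi_j$ is the action of
$\pi_0I$ on $\pi_j\shK$, which is zero. Hence the multiplication lifts
$R$-linearly to $\tau_{\geq j+1}\shK$, and the claim follows.
Let $\psi_j:M_j\ra\shE$ be the composite of $\varphi_j$ with $\shK\ra\shE$.
The claim tells us that $\psi_d=0$.

Next we identify the cofiber $\Sph\otimes_RM_j$ of $M_{j+1}\ra M_j$.
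The functor $\Sph\otimes_R-$ takes homotopy orbits, so
$\Sph\otimes_RM_0=\Sph[\shF]$ and $\Sph\otimes_R\Sph=\Sph[B]$.
It follows that $\Sph\otimes_RI$ is the fiber of the base point
$\Sph\ra\Sph[B]$, that is, $\Sph\otimes_RI=Q$.
Base change being symmetric monoidal, we obtain cofiber sequences
$$
M_{j+1}\lra M_j\lra Q^{\otimes j}\otimes\Sph[\shF].
$$
Suppose $j\geq 1$. By Proposition \ref{polynomial}, multiplication by $n_d$ on the
third term factors through a $d$-connective sheaf. So $n_d$ annihilates every map
from this term to $\shE$. If $c\psi_{j+1}=0$ for some integer $c$,
then $c\psi_j$ factors through the third term, and therefore $n_dc\psi_j=0$.

Starting with $\psi_d=0$, we arrive at $n_d^{\,d-1}\psi_1=0$.
Consequently $n_d^{\,d-1}\psi_0$ factors through a map $\sigma:\Sph[\shF]\ra\shE$.
The statement on ranks can be checked locally, where $\shG$ has an object
$(L,\lambda)$. There $\sigma$ is given by $n_d^{\,d-1}[L]$.
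\qed

\medskip
Let $C$ be the cofiber of $\Sph[\shF]\ra\Sph$, and let $\Phi=\shHom(C,\shE)$ be
the sheaf of mapping spectra. The obstruction against extending $\sigma$ to a global
section $\Sph\ra\shE$ lies in $\pi_{-1}\Gamma(X,\Phi)$.

\begin{lemma}
\label{transfer}
Let $x\in X$, and let $e>0$ be a multiple of the index of $\alpha|_{\kappa(x)}$.
Then $x$ has an \'etale neighborhood $(V,v)$ with $\kappa(v)=\kappa(x)$
such that multiplication by $e$ on $\Phi|_V$ is the zero map.
\end{lemma}

\proof
A central division algebra contains a separable maximal subfield. Taking a product
of copies of it, we find an \'etale $\kappa(x)$-algebra of degree $e$ splitting
$\alpha$. It lifts to a finite \'etale algebra over $\O^h_{X,x}$.
The lift splits $\alpha$ as well, because $H^2_\et(-,\GG_m)$ takes the same value on
a henselian local ring and on its residue field (\cite{GB}, III, Theorem 11.7).
By a limit argument, there is a neighborhood $(V,v)$ with $\kappa(v)=\kappa(x)$
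and a finite \'etale map $f:V'\ra V$ with $f_*\O_{V'}\simeq\O_V^{\oplus e}$ and
$\alpha|_{V'}=0$.

Pullback and direct image of twisted perfect complexes give maps of sheaves
$$
K(-,\alpha)|_V\lra f_*\bigl(K(-,\alpha)|_{V'}\bigr)\lra K(-,\alpha)|_V,
$$
whose composite is multiplication by $e$, according to the projection formula.
Truncating and using (iii), we see that multiplication by $e$ on $\shE|_V$
factors through $f_*(\shE|_{V'})$. Hence multiplication by $e$ on $\Phi|_V$
factors through
$$
\shHom(C|_V,f_*(\shE|_{V'}))=f_*\shHom(C|_{V'},\shE|_{V'}).
$$
This sheaf is zero, since $\alpha|_{V'}=0$ implies $C|_{V'}=0$.
\qed

\begin{proposition}
\label{annihilator}
The product $e_0e_1\cdots e_d$ annihilates $\pi_{-1}\Gamma(X,\Phi)$.
\end{proposition}

\proof
Fix an element $\beta$ of this group. We show by induction on $i$ that
$e_0\cdots e_{i-1}\beta$ comes from $\pi_{-1}\Gamma_Z(X,\Phi)$, for some reduced
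closed subscheme $Z$ all of whose points satisfy $\dim\O_{X,z}\geq i$.
For $i=0$ there is nothing to do. For $i=d+1$ the subscheme is empty, which
gives the assertion.

Suppose $Z$ has been found for $i$. Its points with $\dim\O_{X,z}=i$ are among the
generic points of $Z$, so there are finitely many, say $z_1,\ldots,z_s$.
Choose neighborhoods $V_j$ of $z_j$ as in Lemma \ref{transfer}, with $e=e_i$.
After shrinking them, the maps $V_j\times_XZ\ra Z$ are open embeddings with
pairwise disjoint images. Let $Z'\subset Z$ be the complement of these images.
All its points satisfy $\dim\O_{X,z}\geq i+1$.
The map from $V=V_1\amalg\ldots\amalg V_s$ to $X-Z'$ is \'etale, and is an
isomorphism over $Z-Z'$. By (ii) we get an exact sequence
$$
\pi_{-1}\Gamma_{Z'}(X,\Phi)\lra\pi_{-1}\Gamma_Z(X,\Phi)\lra
\pi_{-1}\Gamma_{Z-Z'}(V,\Phi).
$$
The group on the right is annihilated by $e_i$. Hence $e_0\cdots e_i\beta$ comes
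from the group on the left.
\qed

\medskip
\emph{Proof of Theorem \ref{main}:}
The cofiber sequence defining $C$ gives an exact sequence
$$
\pi_0\Gamma(X,\shE)\lra[\Sph[\shF],\shE]\lra\pi_{-1}\Gamma(X,\Phi).
$$
Let $\sigma$ be the map from Proposition \ref{split locus}.
By Proposition \ref{annihilator}, the multiple $e_0\cdots e_d\sigma$ comes from a
global section of $\shE$. This section has rank $e_0\cdots e_d\cdot n_d^{\,d-1}$
on every \'etale $X$-scheme that splits $\alpha$, and hence on $X$.
We conclude with Proposition \ref{section}.
\qed

\section{Algebraic schemes}

Theorem \ref{main} turns each period-index bound for fields into one for schemes:

\begin{proposition}
\label{exponent}
Let $X$ be of finite type and of dimension at most $d$ over a field $k$, and let
$\alpha$ be a class of period $n$ on $X$. Suppose that over each finitely generated
extension of $k$ of transcendence degree at most $d$, every Brauer class annihilated
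by $n$ has index dividing $n^c$. Then $\ind(\alpha)$ divides $n^{(d+1)c+d(d-1)}$.
\end{proposition}

\proof
Each $e_i$ divides $n^c$, and $n_d$ divides $n^d$.
\qed

\medskip
In particular, a period-index exponent independent of $n$ exists for all
$k$-schemes of finite type and dimension at most $d$ if and only if it exists for
their residue fields. Here the necessity holds because a Brauer class on a function
field extends, with the same period, to some model.
If we allow the exponent to depend on $n$, the result becomes unconditional.

\begin{theorem}
\label{uniform}
For $d\geq 1$ and $n\geq 2$, put $r(d,n)=n^{(d+1)n^d+d(d-1)}$.
Let $X$ be a scheme of finite type and of dimension at most $d$ over a field $k$
that is algebraically closed or finite. Then the index of each class of period $n$
on $X$ divides $r(d,n)$. If $k$ is algebraically closed and $X$ is quasiprojective,
then each such class is represented by an Azumaya algebra of degree $r(d,n)$.
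\end{theorem}

\proof
We verify the hypothesis of Proposition \ref{exponent} with $c=n^d$.
Let $F$ be finitely generated of transcendence degree at most $d$ over $k$.
By the theorems of Chevalley, Tsen, and Lang, $F$ and its finite extensions are
$C_{d+1}$-fields. Consider first a class of prime period $p$.
Matzri \cite{Matzri} proved that over a $C_m$-field containing a primitive $p$-th
root of unity, such a class is a sum of at most $p^{m-1}-1$ symbols of degree $p$.
Adjoining a root of unity of order $p$ does not change the index.
So the index divides $p^{p^d}$, provided that $p$ is invertible in $k$.
If $p$ is the characteristic, the class is split by $F^{1/p}$, whose degree
divides $p^d$ because $k$ is perfect. So the same bound holds.

For a class $\beta$ of period $p^s$, split $p^{s-1}\beta$ by an extension whose
degree is its index, and proceed by induction on $s$.
This shows that $\ind(\beta)$ divides $p^{sp^d}$.
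Primary decomposition now gives the hypothesis, because $p\leq n$.
The last assertion follows from Proposition \ref{degrees}, as $r(d,n)\geq d$.
\qed

\section{Singular surfaces}

In dimension two, only $\pi_0$ and $\pi_1$ of twisted $K$-theory matter.
Over an algebraically closed field they are known precisely, and the singularities
turn out to cost nothing.

\begin{theorem}
\label{surfaces}
Let $X$ be a reduced scheme of finite type and of dimension at most two over an
algebraically closed field. Then $\ind(\alpha)=\per(\alpha)$ for each torsion class
$\alpha\in H^2_\et(X,\GG_m)$. If $X$ is quasiprojective, then $\alpha$ is represented
by an Azumaya algebra of degree $\per(\alpha)$.
\end{theorem}

\proof
We take $d=2$, and may assume that $n=\per(\alpha)$ is at least two.
Let $\shS$ be the Nisnevich stack of twisted vector bundles $E$ of rank $n$,
endowed with an isomorphism $\det(E)\ra N$. The sheaf of spaces
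$\Omega^\infty\shE$ is also a stack in groupoids, and we have a natural morphism
$\shS\ra\Omega^\infty\shE$.
I claim that $\shS$ is a gerbe for the Nisnevich topology, and that this morphism
sends all automorphisms to identities. It suffices to check this on the stalk at
each henselization $A=\O^h_{U,u}$, where $U$ is \'etale over $X$.

Suppose that $\kappa(u)$ has transcendence degree at most one.
Then $\alpha$ vanishes on $\kappa(u)$ by Tsen's Theorem, and hence on $A$.
So $\shS(A)$ is nonempty and connected, with automorphism group
$\operatorname{SL}_n(A)$. This group maps trivially to $K_1(A)=A^\times$.

Otherwise $A$ is a function field in two variables, because $X$ is reduced.
Twisted vector bundles over $A$ correspond to modules over a central division
algebra $D$. Its degree $m$ divides $n$, by de Jong's Theorem that period and index
agree over $A$ (\cite{deJong 2004}; see \cite{Lieblich} and \cite{Starr; deJong}
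for periods divisible by the characteristic).
Hence there is exactly one twisted vector bundle of rank $n$ up to isomorphism.
Its automorphism group is $\operatorname{GL}_{n/m}(D)$, which acts on the
determinant through the reduced norm. Since $A$ is a $C_2$-field, the equation
$\Nrd(y)=cz^m$ in $m^2+1$ variables has a nontrivial solution for each
$c\in A^\times$, and necessarily $z\neq 0$. So the reduced norm is surjective,
and $\shS(A)$ is connected.
The same argument applies to all central simple algebras over all finite extensions
of $A$. For fields with this property, Yanchevski\u{\i} \cite{Yanchevskii} proved
$SK_1(D)=0$. Thus automorphisms of reduced norm one vanish in $K_1(D)$,
and the claim is established.

A morphism of stacks that kills all automorphisms factors through the sheaf of
isomorphism classes of its source. For the gerbe $\shS$ this is the final sheaf.
We obtain a global section of $\shE$ of rank $n$.
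Now apply Propositions \ref{section} and \ref{degrees}.
\qed

\section{Polyhedral schemes}

It remains to show that the exponent $d-1$ in Corollary \ref{locally trivial}
cannot be lowered. Fix $d\geq 2$ and $n\geq 2$, and put $k=d-1$ and
$G=(\ZZ/n\ZZ)^k$. The join of $d+1$ copies of the discrete set $G$ is a
$(d-1)$-connected complex of dimension $d$, on which $G$ acts freely.
Let $\Delta$ be a triangulation of the quotient space, and let
$\epsilon_1,\ldots,\epsilon_k\in H^1(\Delta,\ZZ/n\ZZ)$ be the classes defining the
covering. Then $H^i(\Delta,\QQ)=0$ for $0<i<d$, and the classifying map
$\Delta\ra BG$ is $d$-connected.

Embed $\Delta$ into a standard simplex, with barycentric coordinates $t_v$, and let
$Y$ be the union of the complex affine subspaces spanned by its faces.
This is an affine $\CC$-scheme of dimension $d$ with $\Delta\subset Y(\CC)$.
The nerve of the open covering by the sets $\{t_v\neq 0\}$ is $\Delta$.
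Hence simplicial cocycles for the $\epsilon_i$ define Zariski locally trivial
$\ZZ/n\ZZ$-torsors on $Y$, whose classes we denote by the same letters.
Let $f_1,\ldots,f_k$ be the coordinates on $\GG_m^k$, with Kummer classes $(f_i)$,
and consider
$$
b=\sum_{i=1}^k\epsilon_i\cup(f_i)\in H^2_\et(Y\times\GG_m^k,\mu_n).
$$
Finally, let $X=Y\otimes_\CC\CC(f_1,\ldots,f_k)$, and let $\alpha$ be the image of
$b$ in $H^2_\et(X,\GG_m)$. Then $X$ is an affine scheme of finite type over a field,
it has dimension $d$, and $\alpha$ is Zariski locally trivial.

\begin{proposition}
\label{sharp}
We have $\per(\alpha)=n$ and $\ind(\alpha)=n^{d-1}$.
\end{proposition}

\proof
Clearly $n\alpha=0$. Moreover, $\alpha$ is split by the finite free covering of
degree $n^k$ obtained by adjoining $n$-th roots of the $f_i$.
So $\ind(\alpha)$ divides $n^k$.

Relations between cohomology classes on $X$, and twisted vector bundles on $X$,
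spread out to $Y\times W$ for some dense open subset $W\subset\GG_m^k$.
Each such $W(\CC)$ contains a compact torus $T=\{|f_i|=\rho_i\}$:
take a nonzero polynomial vanishing on the complement of $W$, and choose the radii so
that one of its monomials dominates the sum of the others.
Let $\tau_i\in H^1(T,\ZZ)$ be the standard generators. On $\Delta\times T$, the class
$b$ becomes $\sum\epsilon_i\cup\tau_i$.
Since $H^1(\Delta,\ZZ)=0$, the integral Bockstein of each $\epsilon_i$ has order $n$.
By the K\"unneth formula, the same holds for the Bockstein of $b$.
The latter is the topological Brauer class of $\alpha$, so $\per(\alpha)=n$.

Now suppose there is a twisted vector bundle of rank $r>0$ on $X$.
It yields a topological vector bundle $E$ of rank $r$ on $\Delta\times T$, twisted by
the $\mu_n$-gerbe with class $b$. Then $E^{\otimes n}$ is untwisted. Let
$c\in H^*(\Delta\times T,\QQ)$ be the unique even class with constant term $r$ and
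$c^n=\ch(E^{\otimes n})$.

Let $T'$ be another compact torus of dimension $k$, with generators
$\sigma_i\in H^1(T',\ZZ)$. As $\Delta\ra BG$ is $d$-connected, there is a map
$g:T'\ra\Delta$ with $g^*\epsilon_i\equiv\sigma_i$ modulo $n$.
It induces zero on rational cohomology in positive degrees, because $k<d$.
So the pullback of $c$ to $T'\times T$ lies in $H^*(T,\QQ)$.
The pullback of $b$ is the reduction of the integral class
$\omega=\sum\sigma_i\cup\tau_i$. Hence there is a twisted line bundle $L$ on
$T'\times T$ with $c_1(L^{\otimes n})=\pm\omega$.
The bundle $E'=(g\times 1)^*E\otimes L^{-1}$ is untwisted, and comparing $n$-th
powers gives
$$
\ch(E')=(g\times 1)^*c\cdot\exp(\mp\omega/n).
$$
A term of top degree must contain all the $\sigma_i$, which can only come from
$\omega^k$. Since $\omega^k/k!$ generates $H^{2k}(T'\times T,\ZZ)$, we get
$\int\ch(E')=\pm r/n^k$. The Chern character of a vector bundle on a torus is
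integral. Thus $n^k$ divides $r$, and Proposition \ref{degrees} finishes the proof.
\qed

\medskip
So the bound of Corollary \ref{locally trivial} is attained whenever $n$ is prime
to $d!$. I do not claim that the factors at small primes, or the contribution of
the residue fields in Theorem \ref{main}, are optimal.

\begin{question}
Can the product $e_0e_1\cdots e_d$ in Theorem \ref{main} be replaced by the
least common multiple of the $e_i$?
\end{question}

\end{document}
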